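# A short proof of exponential ergodicity for McKean–Vlasov SDEs with singular interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Wang proved that McKean–Vlasov SDEs with a small singular interaction are exponentially ergodic in the 1-Wasserstein and $k*$ distances. We give a short proof whose only auxiliary process is the diffusion without interaction. One weighted Duhamel estimate compares any two solutions. It yields smoothing, convergence, and existence and uniqueness of the equilibrium together. We also give a shorter proof of their companion theorem on $W_2$ and relative entropy.

## 1. Introduction

### Setting and statements

Let $\|f\|_{\tilde L^k}=\sup_z\|f\|_{L^k(B(z,1))}$, read as $\sup|f|$ when $k=\infty$. For a finite signed measure $m$ on $\mathbb R^d$ put
$$\|m\|_{k*}=\sup\{|m(f)|:\|f\|_{\tilde L^k}\le1\},\qquad \|m\|_{\rm var}=\|m\|_{\infty*}.$$
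Let $(\mathcal P_q,W_q)$ be the $q$-Wasserstein space. By truncation, bounded test functions suffice in these suprema and in the Kantorovich formula for $W_1$.

We consider
$$dX_t=\{b(X_t)+F_{\mu_t}(X_t)\}\,dt+\sigma(X_t)\,dW_t,\qquad \mu_t=\operatorname{Law}(X_t),\quad \mu_0=\mu, \tag{1}$$
under the assumptions of [HW].

**(A)** For some $p\in(d,\infty]$, $\|\sigma\|_\infty+\|\sigma^{-1}\|_\infty+\|\nabla\sigma\|_{\tilde L^p}<\infty$. The field $b$ is Lipschitz, and for some $K,R>0$,
$$\langle b(x)-b(y),x-y\rangle\le-K|x-y|^2\quad\text{if }|x-y|\ge R.$$

**(B)** For some $k\in(d,\infty]$ and $\eta\ge0$, and all probability measures $\mu,\nu$ of finite $k*$ norm,
$$\|F_\mu\|_\infty\le\eta\|\mu\|_{k*},\qquad \|F_\mu-F_\nu\|_\infty\le\eta\|\mu-\nu\|_{k*}.$$

Write $a=\sigma\sigma^*$, $\Lambda=\sup_x\|a(x)\|_{\rm op}$, and
$$\alpha=\frac d{2k},\qquad \gamma=\frac12+\alpha<1,\qquad \omega_\beta(t)=(t\wedge1)^{-\beta}.$$
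Unless stated otherwise, constants depend only on $(a,b,k,d)$.

**Theorem 1.** *Assume (A) and (B).*

1. *Every invariant probability measure $\bar\mu$ of (1) has a density $\rho$ with $\|\rho\|_\infty\le C(1+\eta)^{d/(1-d/k)}$. For $\theta<K/\Lambda$, the moment $\bar\mu(e^{\theta|\cdot|^2})$ is finite, and is bounded locally uniformly in $\eta$.*

2. *There are $\eta_0,\lambda,C>0$ such that, if $\eta\le\eta_0$, then (1) has a unique invariant probability measure $\bar\mu$, and for all $\mu,\nu\in\mathcal P_1$ and $t>0$,*
$$W_1(\mu_t,\nu_t)\le Ce^{-\lambda t}W_1(\mu,\nu),\qquad \|\mu_t-\nu_t\|_{k*}\le Ce^{-\lambda t}\omega_\gamma(t)\,W_1(\mu,\nu). \tag{2}$$

Taking $\nu=\bar\mu$ gives the main theorem of Huang and Wang [HW, Theorem 2.1], with one necessary correction. The moment bound is printed there for $\theta<K$, which can fail when $\Lambda>1$. Indeed, for $b(x)=-Kx$, $a=\Lambda I$ and $F=0$, the invariant density is proportional to $e^{-K|x|^2/\Lambda}$. Thus $K/\Lambda$ is the sharp threshold.

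The companion theorem uses a stronger assumption, which implies (A) and (B).

**(C)** The maps $b,\sigma$ are Lipschitz, and $\sigma,\sigma^{-1}$ are bounded. Also $F_\mu=h*\mu$ with $\eta=\|h\|_{\tilde L^k}<\infty$ and $k\in(d,\infty]$. For some $K>0$ and $R\ge0$,
$$\tfrac12\|\sigma(x)-\sigma(y)\|_{HS}^2+\langle b(x)-b(y),x-y\rangle\le-K|x-y|^2\quad\text{if }|x-y|\ge R.$$

**Theorem 2.** *Assume (C), and that $R=0$ or $\sigma$ is constant. There are $\eta_1\in(0,\eta_0]$, $\lambda_1\in(0,\lambda]$ and $C$ such that, if $\eta\le\eta_1$,*
$$W_2(\mu_t,\bar\mu)^2+\operatorname{Ent}(\mu_t|\bar\mu)\le Ce^{-2\lambda_1t}W_2(\mu,\bar\mu)^2,\qquad \mu\in\mathcal P_2,\ t\ge1. \tag{3}$$
*If $\sigma$ is constant, $W_2(\mu,\bar\mu)^2$ may be replaced by $\min\{W_2(\mu,\bar\mu)^2,\operatorname{Ent}(\mu|\bar\mu)\}$. In that case, for every $\eta$, every invariant probability measure also satisfies*
$$\bar\mu(f^2\log f^2)\le C_\eta\,\bar\mu(|\nabla f|^2),\qquad f\in C_b^1,\ \bar\mu(f^2)=1, \tag{4}$$
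*with $C_\eta$ locally bounded in $\eta$.*

Theorem 1 remains true with $\lambda_1$ in place of $\lambda$, so one rate serves both theorems. Theorem 2 therefore contains [HW, Theorem 3.1].

### Previous proofs

The proof of the main theorem in [HW] has four stages.

1. For each $\mu$, freeze the drift at $b+F_\mu$ and obtain an invariant measure $\Phi(\mu)$ from the ergodic theory of singular SDEs [W23].
2. Prove uniform $W_1$ contraction for these frozen equations, using a decomposition of the noise, reflection coupling and a specially constructed concave function.
3. Show that $\Phi$ contracts in the metric $W_1+\|\cdot\|_{k*}$.
4. Compare the nonlinear equation with the equation frozen at equilibrium.

The last two stages import the nonlinear smoothing estimate $\|\mu_t-\nu_t\|_{k*}\le C_Tt^{-\gamma}W_1(\mu,\nu)$, $t\le T$, which is a main result of Huang, Ren and Wang [HRW].

Two related works treat other settings. Huang [H] allows superlinear drifts when $k=\infty$ and $\sigma$ is Lipschitz, again through a separate smoothing theorem. Hua, Wang and Xie [HWX] give a general framework in which an equilibrium is first constructed by a Lyapunov argument. Convergence then follows from ergodic and derivative estimates for the semigroup frozen at that equilibrium.

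### What is new

Our proof of Theorem 1 uses none of the four stages, and it proves the smoothing estimate rather than importing it. The observation is that the flux $F_\mu\,\mu$ is itself a small perturbation:
$$\|F_\mu\,\mu-F_\nu\,\nu\|_{\rm var}\le\eta\big(\|\mu-\nu\|_{k*}+\|\nu\|_{k*}\|\mu-\nu\|_{\rm var}\big). \tag{5}$$
Along two solutions, the two terms on the right have the same singularity at time zero, because $\gamma=\alpha+\frac12$. So a single estimate around the interaction-free semigroup closes for all times.

For Theorem 2, a local elliptic estimate replaces the two-step heat kernel bootstrap of [HW]. The defective log-Sobolev, defective Poincaré and weak Poincaré inequalities are not needed.

The proofs also give three improvements on the statements in [HW]:

- the estimate (2) holds for any two solutions;
- $\nabla\sigma$ need not be Hölder continuous in Theorem 2;
- the inequality (4) needs no smallness of $\eta$.

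### Inputs

Besides textbook stochastic calculus and parabolic theory, Theorem 1 uses two finite-time facts. The proof in [HW] relies on the same two sources.

**Well-posedness** [HRW, Theorem 2.1]. This is what defines $\mu_t$. For every initial law, (1) has a unique solution, strong and in law, such that
$$\sup_{0<t\le T}t^\alpha\|\mu_t\|_{k*}<\infty\quad\text{for all }T. \tag{6}$$
Finite moments are preserved, and uniqueness gives $(\mu_s)_t=\mu_{s+t}$. We use only the finiteness in (6).

**Gaussian bounds** [MPZ, Theorem 1.2(i),(ii) and Remark 1.3]. Let $P_t$ be the semigroup of $L=\frac12\operatorname{tr}(a\nabla^2)+b\cdot\nabla$, and let $\psi_t$ be the flow of $\dot x=b(x)$. Suppose $b$ is Lipschitz and $\sigma$ is bounded, uniformly nondegenerate and Hölder continuous. This follows from (A) by Morrey's inequality. Then $P_t$ has a density $p_t$ such that, for $0<t\le1$ and $i=0,1$,
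$$p_t(x,y)\ge C^{-1}t^{-d/2}e^{-C|y-\psi_t(x)|^2/t},\qquad |\nabla_x^ip_t(x,y)|\le Ct^{-(d+i)/2}e^{-|y-\psi_t(x)|^2/(Ct)}. \tag{7}$$

## 2. Proof of Theorem 1

### 2.1 The diffusion without interaction

**Lemma 3.** *Under (A), there are $C,\lambda>0$ such that, for all $t>0$ and bounded Borel $f$,*
$$\|P_tf\|_\infty\le C\omega_\alpha(t)\|f\|_{\tilde L^k},$$
$$\|\nabla P_tf\|_\infty\le Ce^{-2\lambda t}\min\big\{\operatorname{Lip}f,\ \ \omega_{1/2}(t)\|f\|_\infty,\ \ \omega_\gamma(t)\|f\|_{\tilde L^k}\big\}.$$

*Proof.* Let $t\le1$ and tile $\mathbb R^d$ by cubes of diameter $\sqrt t$. By Hölder's inequality, the average of $|f|$ on each cube is at most $Ct^{-\alpha}\|f\|_{\tilde L^k}$. Summing the upper bounds in (7) over the cubes gives the estimates involving $\|f\|_{\tilde L^k}$, and likewise the one involving $\|f\|_\infty$. The estimate involving $\operatorname{Lip}f$ follows from (7) and
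$$\nabla P_tf(x)=\int\nabla_xp_t(x,y)\{f(y)-f(\psi_t(x))\}\,dy. \tag{8}$$

For large times we use the Harris argument of Hairer and Mattingly [HM], with a distance of the kind used by Eberle and Majka [EM]. Fix $x,y$, and put $r=|x-y|$ and $\ell=(1-e^{-K})/2$. Let $(X,Y)$ be a maximal coupling of $p_1(x,\cdot)$ and $p_1(y,\cdot)$. By (A), $|\psi_1(x)-\psi_1(y)|\le\max\{R,e^{-K}r\}$. The upper bound in (7) therefore gives a constant $c_0>0$ with
$$\mathbb E|X-Y|\le(1-2\ell)r+c_0.$$

If $\ell r\le c_0+1$, the lower bound in (7) bounds both densities below on $B(\psi_1(x),1)$. Hence $\mathbb P(X=Y)\ge\varepsilon$ for a constant $\varepsilon>0$. With $A=(c_0+1)/\varepsilon$, it follows that $A\,\mathbb P(X=Y)+\ell r\ge c_0+1$ for every $r$. Thus
$$A\,\mathbb P(X\ne Y)+\mathbb E|X-Y|\le A-1+(1-\ell)r\le e^{-2\lambda}(A+r),$$
where $e^{-2\lambda}=\max\{1-1/A,\,1-\ell\}$.

Consequently the seminorm $[f]=\sup_{x,y}|f(x)-f(y)|/(A+|x-y|)$ satisfies $[P_1f]\le e^{-2\lambda}[f]$. Also $[f]\le\operatorname{Lip}f$, and $\|\nabla P_1f\|_\infty\le C[f]$ by (8). For $t=1+n+s$, with $n\ge0$ an integer and $0\le s<1$, we get
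$$\|\nabla P_tf\|_\infty\le Ce^{-2\lambda n}[P_sf]\le Ce^{-2\lambda t}\operatorname{Lip}f.$$
The other estimates for $t>1$ follow by writing $P_tf=P_{t-1}(P_1f)$. ∎

### 2.2 Duhamel's formula and an a priori bound

Every solution of (1) satisfies, for bounded Borel $f$,
$$\mu_t(f)=\mu(P_tf)+\int_0^t\mu_s\big(F_{\mu_s}\cdot\nabla P_{t-s}f\big)\,ds. \tag{9}$$
To see this, first take $f\in C_c^\infty$. The coefficients of $L$ are locally Hölder, so $P_tf$ is a classical solution of $\partial_tu=Lu$ [LB, Chapter 2]. Its gradient is bounded by Lemma 3, and Itô's formula for $P_{t-s}f(X_s)$ gives (9). By (6) and (7), both sides of (9) are integrals of $f$ against finite signed measures. So (9) extends to bounded Borel $f$.

Next, for every $\eta$ and every initial law,
$$\|\mu_t\|_{k*}\le C(1+\eta)^{d/(k-d)}\,\omega_\alpha(t). \tag{10}$$
The argument is the absorption used in [HW] for invariant measures. For $\tau\le1$, the number $m=\sup_{0<t\le\tau}t^\alpha\|\mu_t\|_{k*}$ is finite. By (9), (B) and Lemma 3,
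$$m\le C+C\eta m\sup_{t\le\tau}t^\alpha\int_0^t(t-s)^{-\gamma}s^{-\alpha}ds\le C+C'\eta\,\tau^{1-\gamma}m.$$
Choosing $\tau^{1-\gamma}=(1+2C'\eta)^{-1}$ gives $m\le2C$. For $t>\tau$, restart the equation at time $t-\tau$. This gives $\|\mu_t\|_{k*}\le2C(t\wedge\tau)^{-\alpha}$ for all $t>0$, and (10) follows because $\alpha/(1-\gamma)=d/(k-d)$.

### 2.3 Proof of part 1

Let $\bar\mu$ be invariant, and put $v=F_{\bar\mu}$ and $M=\|v\|_\infty$. By (B) and (10), $M\le C(1+\eta)^{1/(1-d/k)}$.

Fix $t\le1$. Formula (9) shows that $\bar\mu$ has a density $\rho$ satisfying $\rho=\rho_0+S\rho$, where
$$\rho_0(y)=\int p_t(x,y)\,\bar\mu(dx)\le Ct^{-d/2},\qquad S\phi(y)=\int_0^t\!\!\int\phi(x)\,v(x)\cdot\nabla_xp_s(x,y)\,dx\,ds.$$
The maps $\psi_s$, $s\le1$, are uniformly bi-Lipschitz. So by (7), the integral of $|\nabla_xp_s(x,y)|$ in either variable is at most $Cs^{-1/2}$. Thus $S$ has norm at most $CM\sqrt t$ on both $L^1$ and $L^\infty$. Take $t=(1+2CM)^{-2}$. Then $\rho=\sum_{n\ge0}S^n\rho_0$ in $L^1$, and
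$$\|\rho\|_\infty\le2\|\rho_0\|_\infty\le C(1+M)^d.$$

Now let $0<\theta<K/\Lambda$ and $V(x)=e^{\theta|x|^2}$. By (A),
$$(L+v\cdot\nabla)V\le\theta V\big\{-2(K-\theta\Lambda)|x|^2+C(1+M)(1+|x|)\big\}\le C_{\theta,M}-V,$$
with $C_{\theta,M}$ increasing in $M$. For the stationary solution, Itô's formula and Fatou's lemma give $\mathbb E[V(X_t)\mid X_0]\le e^{-t}V(X_0)+C_{\theta,M}$. Hence
$$\bar\mu(V\wedge n)\le\bar\mu\big((e^{-t}V+C_{\theta,M})\wedge n\big).$$
Letting $t\to\infty$ and then $n\to\infty$ gives $\bar\mu(V)\le C_{\theta,M}$. ∎

### 2.4 Proof of part 2

We use a time-weighted supremum, in the manner of Kato [K]. Let $\eta\le1$, $\mu,\nu\in\mathcal P_1$ and $T<\infty$. Put $w=W_1(\mu,\nu)$ and
$$j(t)=\|\mu_t-\nu_t\|_{k*}+\|\nu_t\|_{k*}\|\mu_t-\nu_t\|_{\rm var},\qquad N=\sup_{0<t\le T}\frac{e^{\lambda t}j(t)}{\omega_\gamma(t)}.$$
By (10), $N<\infty$.

Inequality (5) follows from (B) and the identity $F_\mu\mu-F_\nu\nu=(F_\mu-F_\nu)\mu+F_\nu(\mu-\nu)$. Subtracting the two formulas (9) therefore gives, for $t\le T$,
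$$|(\mu_t-\nu_t)(f)|\le w\|\nabla P_tf\|_\infty+\eta N\int_0^te^{-\lambda s}\omega_\gamma(s)\|\nabla P_{t-s}f\|_\infty\,ds. \tag{11}$$

For $0\le\beta<1$ we have
$$\int_0^te^{-\lambda(t-s)}\omega_\beta(t-s)\,\omega_\gamma(s)\,ds\le C_\beta\,\omega_\beta(t).$$
Indeed, for $t\le2$ the integral is $O(t^{1-\beta-\gamma})$. For $t>2$ it is at most $(1-\gamma)^{-1}+\lambda^{-1}+(1-\beta)^{-1}$.

Insert the three gradient bounds of Lemma 3 into (11), and use this inequality with $\beta=0,\frac12,\gamma$. We obtain
$$W_1(\mu_t,\nu_t)+\frac{\|\mu_t-\nu_t\|_{\rm var}}{\omega_{1/2}(t)}+\frac{\|\mu_t-\nu_t\|_{k*}}{\omega_\gamma(t)}\le Ce^{-\lambda t}(w+\eta N). \tag{12}$$

Since $\|\nu_t\|_{k*}\le C\omega_\alpha(t)$ and $\omega_\alpha\omega_{1/2}=\omega_\gamma$, (12) implies
$$N\le C_*(w+\eta N),$$
with $C_*\ge1$ independent of $T,\eta,\mu,\nu$. For $\eta\le\eta_0:=1/(2C_*)$ we get $N\le2C_*w$. As $T$ is arbitrary, (12) proves (2).

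By (2), for large $T$ the map $\mu\mapsto\mu_T$ is a strict contraction of the complete space $(\mathcal P_1,W_1)$. Let $\bar\mu$ be its unique fixed point. Each $\bar\mu_t$ is also a fixed point, so $\bar\mu$ is invariant. Every invariant probability measure lies in $\mathcal P_1$ by part 1, and hence equals $\bar\mu$. ∎

This completes the proof of the main theorem.

## 3. Proof of Theorem 2

Assume (C). Let $\bar\mu=\rho\,dx$ be invariant, and put $v=h*\bar\mu$ and $\bar b=b+v$. In this section constants may also depend on the constants in (C) and on an upper bound for $\eta$.

### Step 1. The equilibrium drift is Lipschitz

The measure $\bar\mu$ solves a stationary Fokker–Planck equation with Lipschitz, uniformly elliptic diffusion matrix and locally bounded drift. Such a solution has a density in $W^{1,q}_{\rm loc}$ for all $q<\infty$ [BKRS, §1.6]. In divergence form the equation is
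$$\operatorname{div}(a\nabla\rho)=\operatorname{div}G,\qquad G=(2\bar b-\operatorname{div}a)\rho.$$

Let $k'$ be the conjugate exponent of $k$, and let $q=\max\{2,k'\}$. We use the standard interior estimate
$$\|\nabla\rho\|_{L^q(B(z,1))}\le C\big\|\rho+|G|\big\|_{L^q(B(z,2))}.$$
For $q=2$ this is Caccioppoli's inequality. The case $q>2$ occurs only when $d=1$, where the equation is an ODE.

Since $|G(x)|\le C(1+|x|)\rho(x)$, Theorem 1(1) bounds the right side by
$$C(1+|z|)\,\bar\mu(B(z,2))^{1/q}\le Ce^{-c|z|^2}.$$
Cover $\mathbb R^d$ by unit balls centred on a lattice, and apply Hölder's inequality on each ball. This gives
$$\operatorname{Lip}v\le\sup_x\int|h(x-y)|\,|\nabla\rho(y)|\,dy\le C\eta.$$

Hence there is $\kappa\in\mathbb R$ such that
$$\tfrac12\|\sigma(x)-\sigma(y)\|_{HS}^2+\langle\bar b(x)-\bar b(y),x-y\rangle\le\kappa|x-y|^2\quad\text{for all }x,y.$$
If $R=0$ and $\eta$ is small, we may take $\kappa=-K/2$. In all cases, $\bar b$ satisfies (A) with constants $K/2$ and $R'=R+1+4\|v\|_\infty/K$.

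Let $Q_t$ be the semigroup of the diffusion with coefficients $(\bar b,\sigma)$. It preserves $\bar\mu$, and Lemma 3 applies to it.

### Step 2. Two coupling estimates

Suppose $dX_t=\{\bar b(X_t)+e_t(X_t)\}dt+\sigma(X_t)dW_t$, where $\|e_t\|_\infty\le\delta_t$ and $\delta$ is locally integrable. Let $m_t=\operatorname{Law}(X_t)$, with $m_0\in\mathcal P_2$. We claim that, for $\xi\in\mathcal P_2$,
$$W_2(m_t,\xi Q_t)\le e^{\kappa t}W_2(m_0,\xi)+\int_0^te^{\kappa(t-s)}\delta_s\,ds, \tag{13}$$
$$\operatorname{Ent}(m_{1/2}|\bar\mu)\le C\Big(W_2(m_0,\bar\mu)^2+\int_0^{1/2}\delta_s^2\,ds\Big). \tag{14}$$

Take $Y_0\sim\xi$, optimally coupled with $X_0$, and let
$$dY_t=\{\bar b(Y_t)+u_t\}dt+\sigma(Y_t)dW_t,\qquad z(t)^2=\mathbb E|X_t-Y_t|^2.$$
For $u=0$, Itô's formula gives $(z^2)'\le2\kappa z^2+2\delta z$, which proves (13).

For (14) we use coupling by change of measure [ATW]. Take $\xi=\bar\mu$ and
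$$u_t=e_t(X_t)+\frac{X_t-Y_t}{\frac12-t},\qquad t<\tfrac12.$$
Now $(z^2)'\le2\{\kappa-(\frac12-t)^{-1}\}z^2$, so $z(t)\le e^{\kappa t}(1-2t)z(0)$. Hence $Y_t\to X_{1/2}$ in probability as $t\uparrow\frac12$, and $\mathbb E\int_0^{1/2}|u_s|^2ds$ is bounded by the right side of (14).

Without the drift $u$, the process $Y$ would be stationary. Girsanov's theorem therefore gives
$$\operatorname{Ent}(\operatorname{Law}(Y_t)|\bar\mu)\le\tfrac12\,\mathbb E\int_0^t|\sigma(Y_s)^{-1}u_s|^2ds.$$
To justify this, switch off $u$ when $\int|u|^2$ reaches $n$, and let $n\to\infty$ using lower semicontinuity of entropy. Letting $t\uparrow\frac12$, again by lower semicontinuity, proves (14).

### Step 3. Constant $\sigma$: hypercontractivity

The route from a Harnack inequality to hypercontractivity follows Wang [W17]. See [MW, HKR] for related log-Sobolev results. In this step $\|\cdot\|_r$ is the norm of $L^r(\bar\mu)$, and $X^x$ is the $Q$-diffusion started at $x$.

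The process $X^x_s+(1-s)(y-x)$ starts at $y$ and equals $X^x_1$ at time 1. It solves the same SDE with an extra drift bounded by $C|x-y|$. Girsanov's theorem and Hölder's inequality give, for bounded $f\ge0$,
$$(Q_1f(x))^{3/2}\le e^{C|x-y|^2}Q_1(f^{3/2})(y).$$
With the same Brownian motion, $|X^x_s-X^y_s|\le\max\{R',e^{-Ks/2}|x-y|\}$. So by the Markov property and Jensen's inequality, for $t\ge1$,
$$(Q_tf(x))^{3/2}\le C\exp\big(Ce^{-Kt}|x-y|^2\big)\,Q_t(f^{3/2})(y).$$

Integrate against $\bar\mu(dy)$ over a fixed ball of mass at least $\frac12$. By duality, $Q_t(x,\cdot)=(1+\phi_{t,x})\bar\mu$ for a function $\phi_{t,x}$ with
$$\|\phi_{t,x}\|_3^3\le C\exp(Ce^{-Kt}|x|^2).$$
Moreover $|Q_tf(x)-\bar\mu(f)|\le\|\nabla Q_tf\|_\infty\,\bar\mu(|x-\cdot|)$, so Lemma 3 gives $\|\phi_{t,x}\|_1\le Ce^{-ct}(1+|x|)$. Since $\|\phi\|_2^4\le\|\phi\|_1\|\phi\|_3^3$,
$$\|Q_t-\bar\mu\|_{2\to4}^4\le\int\|\phi_{t,x}\|_2^4\,\bar\mu(dx)\le Ce^{-ct}\int(1+|x|)\exp(Ce^{-Kt}|x|^2)\,\bar\mu(dx).$$
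This tends to zero by Theorem 1(1). Fix $T$ with $\|Q_T-\bar\mu\|_{2\to4}\le\frac12$.

Following Glimm [Gl], write $Q_Tf=m+g$ with $m=\bar\mu(f)$. Then $\bar\mu(g)=0$ and $2\|g\|_4\le\|f-m\|_2$. Using $4mg^3\le2m^2g^2+2g^4$, we get
$$\|Q_Tf\|_4^4\le m^4+8m^2\|g\|_4^2+3\|g\|_4^4\le\big(m^2+4\|g\|_4^2\big)^2\le\|f\|_2^4.$$
Thus $\|Q_T\|_{2\to4}\le1$.

### Step 4. Constant $\sigma$: entropy and log-Sobolev inequalities

We recall why a $\bar\mu$-preserving Markov operator $U$ with $\|U\|_{r\to s}\le1$ contracts entropy by the factor $r/s$. The variational formula reads
$$\operatorname{Ent}(\xi|\bar\mu)=\sup\{\xi(g):g\text{ bounded},\ \bar\mu(e^g)\le1\}.$$
If $g$ is admissible here, so is $\frac srUg$, because $\bar\mu(e^{(s/r)Ug})\le\|Ue^{g/r}\|_s^s\le1$. Hence $\operatorname{Ent}(\xi U|\bar\mu)\le\frac rs\operatorname{Ent}(\xi|\bar\mu)$ for $\xi\ll\bar\mu$.

Apply this to $Q_T$, and to its adjoint, which has norm at most 1 from $L^{4/3}$ to $L^2$. For $\bar\mu(f^2)=1$ we obtain
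$$\operatorname{Ent}(\xi Q_T|\bar\mu)\le\tfrac12\operatorname{Ent}(\xi|\bar\mu),\qquad \bar\mu(Q_Tf^2\log Q_Tf^2)\le\tfrac23\,\bar\mu(f^2\log f^2). \tag{15}$$

By Gronwall's lemma, $X_T^x$ is a Lipschitz function of the Brownian path, uniformly in $x$. The Gaussian log-Sobolev inequality of Gross [Gr] therefore gives
$$Q_T(f^2\log f^2)\le Q_Tf^2\log Q_Tf^2+C\,Q_T|\nabla f|^2.$$
Integrating against $\bar\mu$ and using the second inequality in (15) proves (4).

By the Otto–Villani theorem [OV, BGL], (4) implies
$$W_2(\xi,\bar\mu)^2\le C\operatorname{Ent}(\xi|\bar\mu). \tag{16}$$
Combining (16), the first inequality in (15), and (14) with $\delta=0$, we get
$$W_2(\xi Q_{1/2+nT},\bar\mu)^2\le C2^{-n}W_2(\xi,\bar\mu)^2. \tag{17}$$

### Step 5. Conclusion

If $\sigma$ is constant, let $\eta_1=\eta_0$. Otherwise $R=0$, and we choose $\eta_1\le\eta_0$ small enough that $\kappa=-K/2$ is admissible. By (17) in the first case, and by (13) with $\delta=0$ in the second, there is $T_1$ such that
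$$W_2(\xi Q_{T_1},\bar\mu)\le\tfrac12W_2(\xi,\bar\mu),\qquad \xi\in\mathcal P_2.$$

Put $w_t=W_2(\mu_t,\bar\mu)$. The solution of (1) has the form considered in Step 2, with $e_t=F_{\mu_t}-F_{\bar\mu}$. By Theorem 1 we may take $\delta_t=Ce^{-\lambda t}\omega_\gamma(t)w_0$.

Apply (13) from time 0 with $\xi=\bar\mu$, and from time $t$ with $\xi=\mu_t$. This gives
$$w_t\le Cw_0\quad(t\le T_1),\qquad w_{t+T_1}\le\tfrac12w_t+Ce^{-\lambda t}w_0\quad(t\ge0).$$
Hence $w_t\le Ce^{-\lambda_1t}w_0$, where $\lambda_1=\frac12\min\{\lambda,(\log2)/T_1\}$.

For $t\ge1$, (14) applied from time $t-\frac12$ gives $\operatorname{Ent}(\mu_t|\bar\mu)\le Ce^{-2\lambda_1t}w_0^2$. This proves (3). When $\sigma$ is constant, (16) gives the version with the minimum. ∎

## References

- [ATW] M. Arnaudon, A. Thalmaier, F.-Y. Wang, *Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below*, Bull. Sci. Math. 130 (2006).
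- [BGL] S. Bobkov, I. Gentil, M. Ledoux, *Hypercontractivity of Hamilton–Jacobi equations*, J. Math. Pures Appl. 80 (2001).
- [BKRS] V. Bogachev, N. Krylov, M. Röckner, S. Shaposhnikov, *Fokker–Planck–Kolmogorov Equations*, AMS, 2015.
- [EM] A. Eberle, M. Majka, *Quantitative contraction rates for Markov chains on general state spaces*, Electron. J. Probab. 24 (2019).
- [Gl] J. Glimm, *Boson fields with nonlinear self-interaction in two dimensions*, Comm. Math. Phys. 8 (1968).
- [Gr] L. Gross, *Logarithmic Sobolev inequalities*, Amer. J. Math. 97 (1975).
- [H] X. Huang, *McKean–Vlasov SDEs with bounded measurable interaction*, arXiv:2302.05845.
- [HKR] X. Huang, E. Kopfer, P. Ren, *Log-Sobolev inequalities and exponential ergodicity for non-degenerate and degenerate McKean–Vlasov SDEs*, arXiv:2501.16092.
- [HM] M. Hairer, J. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. 63 (2011).
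- [HRW] X. Huang, P. Ren, F.-Y. Wang, *Entropy-cost inequalities for McKean–Vlasov SDEs with singular interactions*, arXiv:2505.19787.
- [HW] X. Huang, F.-Y. Wang, *Exponential ergodicity for McKean–Vlasov SDEs with singular interactions*, arXiv:2508.13924.
- [HWX] S. Hua, T. Wang, L. Xie, *Long-time behavior of McKean–Vlasov stochastic systems with singular coefficients*, arXiv:2609.27267.
- [K] T. Kato, *Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions*, Math. Z. 187 (1984).
- [LB] L. Lorenzi, M. Bertoldi, *Analytical Methods for Markov Semigroups*, Chapman & Hall/CRC, 2007.
- [MPZ] S. Menozzi, A. Pesce, X. Zhang, *Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift*, J. Differential Equations 272 (2021).
- [MW] P. Monmarché, S. Wang, *Logarithmic Sobolev inequalities for non-equilibrium steady states*, arXiv:2309.07858.
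- [OV] F. Otto, C. Villani, *Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality*, J. Funct. Anal. 173 (2000).
- [W17] F.-Y. Wang, *Hypercontractivity and applications for stochastic Hamiltonian systems*, J. Funct. Anal. 272 (2017).
- [W23] F.-Y. Wang, *Exponential ergodicity for singular reflecting McKean–Vlasov SDEs*, Stochastic Process. Appl. 160 (2023).
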